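\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{prob}[thr]{Problem}
\DeclareMathOperator{\df}{def}

\title{Minimum total distance and maximum size\\ of digraphs of given outradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1967, Vizing found the largest number of edges in a graph of order $n$ and radius $r$.
We find the largest number of arcs in a strongly connected digraph of order $n$ and outradius $r\ge3$, for every $n$. This solves a problem of Dankelmann.
We also find the minimum total distance of such a digraph for every $n\ge 2r$, and show that in this range the two problems have the same extremal digraphs.
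This proves two conjectures of Cambie, who had established them for $n$ large in terms of $r$.
\end{abstract}

\section{Introduction}

Let $W(D)$ denote the total distance, or Wiener index, of a digraph $D$: the sum of $d(u,v)$ over all ordered pairs of vertices.
It is finite exactly when $D$ is biconnected, that is, strongly connected.
For prescribed order and diameter, its minimum was found by Plesn\'{\i}k~\cite{P84}.
The question for the radius is harder, because a lower bound on the radius constrains every vertex rather than one pair.
For graphs, Chen, Wu and An~\cite{Chen} proposed an answer, which Cambie~\cite{C19,C21} confirmed for large order.
For digraphs, Cambie introduced the family $D_{n,r,s}$ recalled in Section~\ref{sec:not} and made the following conjecture.

\begin{conj}[{\cite[Conj.~1.3]{C19}}]\label{conj:W}
For $r\ge3$ and $n\ge2r$, the digraphs of order $n$ and outradius $r$ with the smallest total distance are precisely the digraphs $D_{n,r,s}$.
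\end{conj}

The proof in~\cite{C19} applies once $n$ exceeds a threshold of order $r^8$.
The possibility of exceptions for small $n$ was left open, and there is one among graphs: the cube $Q_3$ is an additional minimizer.
We show in Section~\ref{sec:W} that digraphs have no such exceptions.

\begin{thr}\label{thr:W}
Let $r\ge3$. Every digraph $D$ of order $n$ and outradius $r$ satisfies
\[
W(D)\ge n(n-1)+(r-1)^2n-4\binom r3 .
\]
For $n\ge2r$, equality holds if and only if $D\cong D_{n,r,s}$ for some $s$.
\end{thr}

The argument of~\cite{C19} deletes vertices from a large clique, which need not exist when $n$ is close to $2r$.
We start from the remote vertices instead.
Among the vertices not yet treated, we repeatedly find a cyclic sequence whose consecutive distances have a large sum.
By the triangle inequality, every other vertex is then far from this sequence on average.
Applying the triangle inequality to nested remote pairs is the usual way to obtain Plesn\'{\i}k's bound.
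Here pairs do not suffice, as the directed cycle shows.

\subsection{Maximum size}

Vizing~\cite{VZ67} determined the maximum size of a graph of given order and radius, and Fridman~\cite{F} did so for digraphs of given outradius.
Fridman's extremal digraphs are not biconnected when $r\ge3$.
Dankelmann~\cite[Problem~2]{D15} therefore asked for the maximum among biconnected digraphs.
The cases $r\le2$ are trivial. Cambie conjectured the answer for $n\ge2r$, and singled this out as perhaps the most basic question left open in~\cite{C19}.

\begin{conj}[{\cite[Conj.~1.6]{C19}}]\label{conj:A}
For $r\ge3$ and $n\ge2r$, the biconnected digraphs of order $n$ and outradius $r$ with the most arcs are precisely the digraphs $D_{n,r,s}$.
\end{conj}

This was known for $r=3$, and for $n$ above a threshold of order $r^4$~\cite{C19,C22}.
In Section~\ref{sec:A} we prove it in general.
We also settle the remaining orders $r<n<2r$, where the answer has a different form.
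Write $x_+=\max\{x,0\}$.

\begin{thr}\label{thr:A}
Let $n>r\ge3$, and let $\varepsilon$ be the remainder of $n$ on division by $n-r$.
The maximum size of a biconnected digraph of order $n$ and outradius $r$ is
\[
\begin{cases}
(n-r+1)^2+r-3 & \text{if } n\ge 2r,\\[1mm]
\frac12\bigl(n(n-r+1)-\varepsilon(n-r-\varepsilon)\bigr)+(2n-3r)_+ & \text{if } n<2r.
\end{cases}
\]
For $n\ge2r$, the maximum is attained exactly by the digraphs $D_{n,r,s}$.
\end{thr}

The main step is a structural dichotomy.
Either many arcs are missing for a simple reason, or the maximal biconnected vertex sets that lie at distance at least $r$ from some vertex partition the digraph.
In the second case we count the missing arcs around a shortest cycle that meets two of these sets.

\section{Notation and definitions}\label{sec:not}

Digraphs have no loops or parallel arcs, but may have cycles of length $2$. Paths and cycles are directed.
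We write $u\to v$ if $uv$ is an arc, and call $v$ a \emph{non-neighbour} of $u$ if $d(u,v)\ge2$.
The outradius is $\min_u\max_v d(u,v)$.
From now on $r\ge3$, and $D=(V,A)$ is a biconnected digraph of order $n$ and outradius $r$.

Let $\emptyset\ne X\subseteq V$.
The \emph{level} of a vertex $v$ with respect to $X$ is $d(X,v)=\min_{x\in X}d(x,v)$, and $L_i(X)$ is the set of vertices of level $i$.
The largest level is the \emph{depth} of $X$, and the vertices of that level are the \emph{tops} of $X$.
A vertex $t$ is \emph{far from} $X$ if $d(X,t)\ge r$.
We identify a vertex with a one-element set. Thus every vertex has some vertex far from it.

A \emph{breadth-first forest from $X$} assigns to each vertex of level $i\ge1$ a parent, which is an in-neighbour of level $i-1$.
Every vertex $t$ then has a \emph{root} in $X$.
The \emph{tail} of $t$ is the forest path from the root to $t$, with the root deleted.
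It has $d(X,t)$ vertices, and tails with different roots are disjoint.

The digraph $D_{2r,r,1}$ consists of two disjoint paths $v_1\dots v_r$ and $w_1\dots w_r$, all backward arcs within each path, and all arcs $v_iw_1$ and $w_iv_1$.
For $1\le s\le (n-2r+2)/2$, we obtain $D_{n,r,s}$ by replacing $v_1$ and $w_1$ with bidirected cliques on $s$ and $n-2r+2-s$ copies of these vertices.
It has outradius $r$, and its total distance and size are the values in Theorems~\ref{thr:W} and~\ref{thr:A}; see~\cite{C19}.

\section{Conjecture~\ref{conj:W} for every order}\label{sec:W}

Put $e(u,v)=d(u,v)+d(v,u)-2$ for $u\ne v$, and $e(u,u)=0$.
Let $e(y,U)=\sum_{u\in U}e(y,u)$, and let $e(U)$ be the sum of $e(u,v)$ over the unordered pairs in $U$.
Then $W(D)=n(n-1)+e(V)$. In terms of the \emph{deficit}
\[
\df(U)=(r-1)^2|U|-e(U),
\]
we have to show that $\df(V)\le4\binom r3$.

\subsection{The contribution of one vertex}

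The next two lemmas are variants of \cite[Prop.~4.4 and Lemma~4.5]{C19}. We include proofs of the forms that we need.

\begin{lem}\label{lem:one}
Let $t$ be far from $z$, and let $P$ consist of the last $r$ vertices of a shortest path from $z$ to $t$. Then
\[
\sum_{v\ne z}\bigl(d(z,v)-1\bigr)+\sum_{u\in P}\bigl(d(u,z)-1\bigr)\ge(r-1)^2 .
\]
If equality holds, then $z$ has depth $r$, $|L_r(z)|=1$, and $|L_i(z)|=2$ for $2\le i\le r-1$.
\end{lem}

\begin{proof}
Let $z$ have depth $r+\eta$, and let $S$ be the set of $i\in\{2,\dots,r-1\}$ with $|L_i(z)|=1$.
The first sum is at least $(r-1)^2-\sum_{i\in S}(i-1)+\eta r$.

For $\eta<k\le r$, the path $P$ has a vertex $u_k$ of level $k$.
Suppose that $i\in S$ and $i\ge k$.
Every vertex of level at least $i$ can be reached from $u_k$, through $u_i$, in at most $r+\eta-k<r$ steps.
So a vertex far from $u_k$ has level at most $i-1$, which gives $d(u_k,z)-1\ge r-i$.
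Taking the least such $i$, we get $d(u_k,z)-1\ge|\{i\in S:i\ge k\}|$.
Hence the second sum is at least $\sum_{i\in S}(i-\eta)$.

The total is at least $(r-1)^2+|S|+\eta(r-|S|)$. Equality in the lemma forces $S=\emptyset$ and $\eta=0$, and then the stated level sizes.
\end{proof}

\begin{lem}\label{lem:rigid}
If $\df(V)=4\binom r3$ and some vertex $z$ has $e(z,V)=(r-1)^2$, then $D\cong D_{n,r,s}$ for some $s$.
\end{lem}

\begin{proof}
Equality holds in Lemma~\ref{lem:one}, and every other vertex has an arc to $z$.
Put $v_1=z$ and take a shortest path $v_1w_1\dots w_r$.
Let $v_r$ be the vertex of $L_{r-1}(z)$ other than $w_{r-1}$, and take a shortest path $v_1v_2\dots v_r$.
Only $v_r$, $w_r$ and $w_{r-1}$ can be far from a vertex.
Hence $v_r$ is far from $w_1,\dots,w_{r-1}$, and in particular no $v_i$ equals a $w_k$.
Let $Z$ be the set of these $2r$ vertices. All other vertices lie in $L_1(z)$.

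Put $\sigma(y)=\sum_{u\in Z\setminus\{y\}}(d(y,u)-1)$.
In $D_{2r,r,1}$ we have $\sigma(v_i)=\sigma(w_i)=\binom r2+\binom{r-i}2$. We check that these values are lower bounds in $D$.
This is clear for $w_i$ if $v_r$ is far from it, and for $v_i$ if $w_r$ is far from it.
For any other $y\in Z$, the vertex $w_{r-1}$ is far from $y$, so $w_1,\dots,w_{r-1}$ alone contribute at least $\binom r2$ and the bound again holds.
If such a $y$ is $w_r$, the bound is strict, as $d(w_r,v_r)\ge r-1$.
If it is $v_i$, equality requires $v_i\to w_r$ and hence $i=r$. But then $w_r$ is not far from $v_2$, and the bound for $v_2$ is strict.

Now let $y\notin Z$, so that $d(y,w_r)\ge r-1$ and $d(y,v_r)\ge r-2$.
If one of these distances is at least $r$ and the other is at least $r-1$, then $\sigma(y)\ge\binom r2+\binom{r-1}2=(r-1)^2$.
If both equal $r-1$, then $w_{r-1}$ is far from $y$ and $\sigma(y)\ge(r-1)^2+r-2$.
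If $d(y,v_r)=r-2$, then $w_r$ or $w_{r-1}$ is far from $y$, and none of $w_1,\dots,w_{r-1}$ has an arc to $y$. In that case
\[
e(y,Z)\ge\binom r2+\binom{r-2}2+r-1>(r-1)^2 .
\]

The bounds on $\sigma$ over $Z$, the bounds $e(y,Z)\ge(r-1)^2$ and the bound $e(V\setminus Z)\ge0$ add up to the value of $e(V)$ in $D_{n,r,1}$. So all are equalities.
Thus $D[Z]=D_{2r,r,1}$, and $V\setminus Z$ is a bidirected clique of copies of $v_1$ and $w_1$.
\end{proof}

\subsection{Removing remote vertices}

For every vertex $v$, fix a vertex $f(v)$ far from $v$.
We run a process on partitions $V=U\cup R$, starting with $U=\emptyset$.
At any stage, write $j=|U|$ and $\rho=2r-2-j$, and let $p$ be the number of steps already made.
The process stops in each of the following cases.
\begin{itemize}
\item[(S1)] $R=\emptyset$.
\item[(S2)] $R\neq\emptyset$ and $\rho\le1$.
\item[(S3)] $R\neq\emptyset$, $\rho\ge2$ and $R$ has depth at least $r$.
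\end{itemize}
Otherwise take a breadth-first forest from $R$.
For $z\in R$, let $z^+$ be the root and $Q_z$ the tail of $f(z)$, and put $\omega(z)=r-|Q_z|\ge1$.
For every vertex $y$,
\begin{equation}\label{eq:tri}
d(z,y)+d(y,z^+)\ge d(z,z^+)\ge\omega(z).
\end{equation}
In particular $z^+\ne z$, so the map $z\mapsto z^+$ cyclically permutes some set $C\subseteq R$ of size $m\ge2$.
We call $C$ a \emph{round}. The step moves $C$ to $U$, and the values $z^+$ and $\omega(z)$ for $z\in C$ remain fixed afterwards.
When we discuss a step, the symbols $U,R,j,\rho,p$ refer to the situation before it. Note that $p\le j/2$.

The tails $Q_z$ with $z\in C$ are disjoint subsets of $U$. Hence
\begin{equation}\label{eq:round}
\sum_{z\in C}\bigl(\omega(z)-2\bigr)\ge m(r-2)-j,
\end{equation}
with strict inequality unless these tails cover $U$.
Define $T(j)=(r-1)^2-\frac14(2r-2-j)_+^2$. In every step,
\begin{equation}\label{eq:T}
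m(r-2)-j+1\ge T(j+m)-T(j)+\tfrac12(m-2)j .
\end{equation}
Indeed, this is equivalent to $\frac m2(\rho-2)+1\ge\frac14\bigl(\rho^2-(\rho-m)_+^2\bigr)$.
For $m\le\rho$ the difference is $(m-2)^2/4$. For larger $m$ the right side is constant and the left side does not decrease.

\begin{lem}\label{lem:inv}
The following hold for every $y\in R$.
\begin{itemize}
\item[(a)] At every stage, $e(y,U)\ge\sum_{u\in U}(\omega(u)-2)\ge T(j)-p$.
\item[(b)] In every step and for every $z\in C$, \ $e(y,U)+d(z,y)+d(y,z^+)\ge T(j)+r-j$.
\item[(c)] At every stage, if $f(y)\in U$ then $e(y,U)\ge T(j)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $u\mapsto u^+$ permutes $U$, we have $e(y,U)=\sum_{u\in U}(d(u,y)+d(y,u^+)-2)$.
The first inequality now follows from~\eqref{eq:tri}, and the second by induction from~\eqref{eq:round} and~\eqref{eq:T}.

(b) Suppose that exactly $i$ earlier rounds are contained in $Q_z$.
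Each of the other $p-i$ has a vertex outside $Q_z$, so $\omega(z)+i\ge r-j+p$.
By (a), it suffices to show that the left side of (b) is at least
\[
\sum_{u\in U}\bigl(\omega(u)-2\bigr)+\omega(z)+i .
\]
For $i=0$ this follows from~\eqref{eq:tri}.
Otherwise, mark the first vertex on $Q_z$ of each of the $i$ rounds, and let $u$ be the last marked vertex.
Its position on $Q_z$ is at least $i$, and $u^+$ comes at least $\omega(u)$ places later.
So $d(u^+,f(z))\le|Q_z|-i-\omega(u)$, and therefore
\[
d(z,y)+d(y,u^+)\ge d(z,u^+)\ge\omega(z)+i+\omega(u).
\]
Use this in place of the inequalities~\eqref{eq:tri} for $z$ and $u$, and use~\eqref{eq:tri} for the other vertices of $U$.

(c) We use induction. Consider a step and a vertex $y\in R\setminus C$ with $f(y)\in U\cup C$.
If $f(y)\in Q_z\cup\{z^+\}$ for some $z\in C$, then $d(y,z^+)\ge\omega(z)$ and $d(z,y)\ge1$.
Otherwise~\eqref{eq:round} is strict.
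In both cases $e(y,C)\ge m(r-2)-j+1$.

If $f(y)\in U$, the induction hypothesis and~\eqref{eq:T} give $e(y,U\cup C)\ge T(j+m)$.
If $m\ge3$, the same follows from (a) and~\eqref{eq:T}, since $p\le j/2$.
In the remaining case $C=\{z,z^+\}$ with $z=f(y)$.
Then $d(z^+,y)+d(y,z)\ge r+1$, so (b) and~\eqref{eq:T} give
\[
e(y,U\cup C)\ge T(j)+2(r-2)-j+1\ge T(j+2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step}
A step increases $\df(U)$ by at most $\frac14m(\rho-2)(\rho-m+2)-\frac14(m-2)^2j$.
\end{lem}

\begin{proof}
Write $T=T(j)$ and $N=m(r-2)-j+2$. The step increases $e(U)$ by
\[
\Delta=\sum_{y\in C}\bigl(e(y,U)+\tfrac12e(y,C)\bigr).
\]
For $y\in C$ we have
\begin{equation}\label{eq:inC}
e(y,C)=\sum_{z\in C}\bigl(d(z,y)+d(y,z^+)\bigr)-2(m-1)\ge\sum_{z\in C}\omega(z)-2(m-1)\ge N .
\end{equation}
We claim that $\Delta\ge m(T+N/2)-(m-2)p$.
Let $C'=\{z\in C:f(z)\in U\}$, and note that $\omega(z)=r$ for $z\in C\setminus C'$.

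If $|C'|\ge2$, the claim follows from~\eqref{eq:inC} and parts (a) and (c) of Lemma~\ref{lem:inv}.
If $C'=\emptyset$, then $e(y,C)\ge N+j$, so each term of $\Delta$ is at least $T-p+(N+j)/2\ge T+N/2$.

Suppose that $C'=\{z\}$. Part (b) and the identity in~\eqref{eq:inC} give $e(y,U)+e(y,C)\ge T+N$ for all $y\in C$.
If $C=\{z,y\}$, then $\Delta=e(z,U)+e(y,U)+e(y,C)\ge2T+N$.
If $m\ge3$, averaging with (a) shows that each term with $y\ne z$ is at least $T+N/2-p/2$.
The term of $z$ is at least $T+N/2$, and $(m-1)/2\le m-2$. This proves the claim.

Finally substitute $T=(r-1)^2-\rho^2/4$, $N=\frac m2(\rho-2)+\frac12(m-2)j+2$ and $p\le j/2$ in $m(r-1)^2-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:W}]
We may assume that $D$ is biconnected, as otherwise $W(D)=\infty$.
Let $B(x)=x(x^2-4)/12$ for $x\ge2$, and $B(x)=0$ for $x\le1$. Then $B(2r-2)=4\binom r3$. We have the identity
\[
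\frac{m(\rho-2)(\rho-m+2)}4=\frac{\rho(\rho^2-4)}{12}-\frac{(\rho-m)((\rho-m)^2-4)}{12}-\frac{m(m-2)(m-4)}{12}.
\]
For $m>\rho\ge2$, its left side is at most $(\rho+1)(\rho-2)/4\le B(\rho)$.
By Lemma~\ref{lem:step}, each step therefore increases $\df(U)$ by at most $B(\rho)-B(\rho-m)$, apart from two possible errors of $1/4$.
One occurs if the first step has $m=3$; in a later step with $m=3$, the term $-j/4$ absorbs it. The other occurs if the last step has $\rho-m=1$.
Since the deficit is an integer, the final set $U$ satisfies
\begin{equation}\label{eq:U}
\df(U)\le4\binom r3 .
\end{equation}

Next, every vertex $y$ of the final set $R$ satisfies
\begin{equation}\label{eq:R}
e(y,U)+\sum_{x\in R\setminus\{y\}}\bigl(d(y,x)-1\bigr)\ge(r-1)^2 .
\end{equation}
In case (S3), apply Lemma~\ref{lem:one} to $y$ and a vertex $t$ far from $R$. The path $P$ lies in $U$, because its vertices reach $t$ in fewer than $r$ steps.
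In case (S2), we have $T(j)\ge(r-1)^2-\frac14$. Also $p\le r-1$, since every step starts with $|U|\le2r-4$.
If $f(y)\in U$, Lemma~\ref{lem:inv}(c) and integrality give $e(y,U)\ge(r-1)^2$.
If $f(y)\in R$, part (a) gives $e(y,U)\ge(r-1)^2-p$, and the term $x=f(y)$ adds at least $r-1$.

Summing~\eqref{eq:R} over $R$ and using~\eqref{eq:U}, we obtain $\df(V)\le4\binom r3$.

Now suppose that $n\ge2r$ and $\df(V)=4\binom r3$. Then~\eqref{eq:U} and all the inequalities~\eqref{eq:R} are equalities.

In case (S1), the last step has $m=n-j\ge\rho+2\ge4$.
It increases the deficit by at most $-j$, whereas we allowed $B(\rho)$.
As $j\ge2$ or $\rho=2r-2\ge4$, we have $B(\rho)+j\ge1$. So~\eqref{eq:U} is strict, a contradiction.

In case (S3), Lemma~\ref{lem:one} shows that every vertex of $R$ has depth $r$ and receives an arc from every vertex of $U$.
Thus $R$ has depth $r$. In a breadth-first forest from $R$, let $u_1\dots u_r$ be the tail of a top.
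The vertex $f(u_1)$ has level $r-1$ or $r$. Its tail avoids every $u_i$, since otherwise $d(u_1,f(u_1))\le r-1$.
Hence $|U|\ge2r-1$, contrary to $\rho\ge2$.

So we are in case (S2). By the proof of~\eqref{eq:R}, each $y\in R$ has an arc to every vertex of $R\setminus\{y,f(y)\}$.
If some $z\in R$ is not in $f(R)$, then $e(z,V)=(r-1)^2$ and Lemma~\ref{lem:rigid} finishes the proof.

Otherwise $f$ permutes $R$. Take $z\in R$ and $z'=f(z)$.
A third vertex $y\in R$ would give $z\to y\to z'$, so $R=\{z,z'\}$.
Equality in~\eqref{eq:R} now forces $p=r-1$ and $e(z,U)=e(z',U)=(r-1)(r-2)$.
The last round $C$ was thus preceded by $r-2$ rounds with $2r-4$ vertices in total.
By Lemma~\ref{lem:inv}(a), both $e(z,U\setminus C)$ and $e(z',U\setminus C)$ are at least $T(2r-4)-(r-2)=(r-1)(r-2)$.
So $e(z,C)=e(z',C)=0$, which gives $d(z,z')\le2$, a contradiction.
\end{proof}

\section{Maximum size of biconnected digraphs}\label{sec:A}

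Let $g(y)$ be the number of non-neighbours of $y$, so that $g(y)\ge r-1$.
The number of missing arcs is $\overline m=\sum_yg(y)=n(n-1)-|A|$.
For $D_{n,r,s}$ it equals
\[
\Phi(n)=(2r-3)n-(r-2)(r+1).
\]
Our first lemma says that each additional vertex in a high level gives an additional non-neighbour to every vertex well below it.

\begin{lem}\label{lem:transfer}
Let $X$ have depth $\ell\ge r$, and let $y\in L_\beta(X)$. Then
\[
g(y)\ge r-1+\sum_{i=\beta+2}^{\ell}\bigl(|L_i(X)|-1\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $\beta+2\le\ell$.
Let $S$ be the set of vertices of level at most $\beta+1$, and let $y$ have $k$ non-neighbours in $S$.
All vertices outside $S$ are non-neighbours of $y$, so it suffices to prove that $k+\ell-\beta\ge r$.
This is clear if $k\ge\beta+2$.

Otherwise every shortest path from $X$ to a vertex of $L_{\beta+1}(X)$ contains $y$ or an out-neighbour of $y$.
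So the set $S'$ of vertices reachable from $y$ in $D[S]$ contains $L_{\beta+1}(X)$.
Let $y$ have $k'$ non-neighbours in $S'$.
Then $y$ reaches all of $S'$ within $k'+1$ steps, and all of $V\setminus S$ within $k'+\ell-\beta$ steps.
Only $k-k'$ vertices remain, and the distances from $y$ form an interval of integers.
Hence $y$ has depth at most $k+\ell-\beta$, and this depth is at least $r$.
\end{proof}

\begin{prop}\label{prop:thick}
Suppose that some set $X$ of depth $\ell\ge r$ has $|L_i(X)|\ge2$ for $1\le i\le\ell$. Then $n>2r$ and $\overline m>\Phi(n)$.
\end{prop}

\begin{proof}
After adding the lowest levels to $X$, we may assume that $\ell=r$.
Let $Z$ consist of one vertex of $X$ and two vertices of each positive level.
By Lemma~\ref{lem:transfer}, a vertex $y$ of level $\beta$ satisfies
\[
g(y)\ge r-1+(r-1-\beta)_++|\{x\notin Z:d(X,x)\ge\beta+2\}| .
\]
For $y\in Z$, pass one unit from $y$ to each vertex $x$ counted in the last term.
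The vertices of $Z$ keep at least
\[
(2r+2)(r-1)+2\binom{r-1}2=3r(r-1)=\Phi(2r+1)+1 .
\]
A vertex outside $Z$ of level $\beta$ ends with at least $r-1+(r-1-\beta)_++(2\beta-3)_+\ge2r-3$.
\end{proof}

\subsection{Clusters}

Until the proof of Theorem~\ref{thr:A}, we assume that Proposition~\ref{prop:thick} does not apply. That is,
\begin{equation}\label{eq:thin}
\text{every set $X$ of depth at least $r$ has $|L_i(X)|=1$ for some $i\ge1$.}
\end{equation}
Call a vertex set $K$ \emph{local} if $D[K]$ is biconnected and $K$ has depth at least $r$. Single vertices are local, and $V$ is not.

\begin{lem}\label{lem:tops}
If $K$ is local and $v\in K$, then $K$ and $v$ have the same tops.
\end{lem}

\begin{proof}
Let $X$ have depth $\ell\ge r$, let $L_i(X)=\{x\}$ with $i\ge1$, and let $y\in X\cup L_1(X)$.
Every path from $y$ to a top $t$ of $X$ contains $x$, and $d(x,t)=\ell-i$.
So all tops of $X$ have the same distance from $y$.
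They therefore have a common distance, at least $\ell-1$, from $X\cup\{y\}$, and so they are tops of $X\cup\{y\}$.

We can build $K$ from $\{v\}$ by adding one out-neighbour at a time, and all intermediate sets have depth at least $r$.
Hence the tops of $v$ are tops of $K$. The converse follows because all tops of $K$ have the same distance from $v$.
\end{proof}

Two intersecting local sets thus have a common far vertex, so their union is local.
It follows that the maximal local sets, which we call \emph{clusters}, partition $V$ into at least two parts.
Let $H$ be a shortest cycle that is not contained in a cluster. Let $h\ge2$ be its length and put $\mu=r-h$, which may be negative.
We also write $H$ for its vertex set. This set is not local, so its depth is at most $r-1$.
Fix a breadth-first forest from $H$. Levels, roots and tails now refer to this forest, and $\beta(y)$ is the level of $y$.
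Note that no vertex is far from its own root.

Deleting the arcs of $H$ that join different clusters splits $H$ into paths, which we call \emph{blocks}.
A chord of $H$ closes a shorter cycle, which lies in a cluster. So every chord is a backward arc within a block.
For $y\notin H$, let $q(y)$ be the number of in-neighbours of $y$ on $H$, and let
\[
c(y)=g(y)+h-q(y)
\]
be the \emph{cost} of $y$. Counting the missing arcs inside $H$ separately gives
\begin{equation}\label{eq:count}
\overline m\ge h(h-2)-\sum_{\text{blocks }B}\binom{|B|}2+\sum_{y\notin H}c(y).
\end{equation}

For each block, choose a top of its cluster and call it the \emph{target} of the block and of the vertices in the block.
For $y$ of level $1$, let $F$ be the union of the blocks whose target has a tail starting in $y$.
If $F\ne\emptyset$, we call $F$ a \emph{class}, and choose a longest one of these tails as its \emph{leg}.
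Distinct classes are disjoint, and so are their legs.

\begin{lem}\label{lem:leg}
\begin{itemize}
\item[(a)] Let $y\notin H$, and let $Q$ be the tail of the target of the root of $y$. Then $Q$ is disjoint from the tree containing $y$, and
\[
g(y)\ge r-1+|\{x\notin Q:\beta(x)\ge\beta(y)+2\}| .
\]
\item[(b)] If the leg of a class $F$ has $\ell$ vertices and starts in $y$, then $\ell\ge|F|+\mu+q(y)-1$.
\item[(c)] If $t$ is far from $k\ge1$ vertices of $H$, then $k\le\beta(t)-\mu$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $u$ be the root of $y$ and $t$ its target. As $t$ is far from $u$, it has a different root.
By Lemma~\ref{lem:tops}, $t$ is a top of $u$. So the path from $u$ to $t$ along $H$ and $Q$ meets every nonempty set $L_i(u)$.
Each vertex $x$ counted in the statement is off this path and has $d(u,x)\ge\beta(y)+2$.
Since $d(u,y)=\beta(y)$, the bound follows from Lemma~\ref{lem:transfer} with $X=\{u\}$.

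(b) Every vertex of $F$ has distance at least $r-\ell\ge1$ to every in-neighbour of $y$.
A shortest segment of $H$ from $F$ to such an in-neighbour has at least $r-\ell-1$ interior vertices, which are neither in $F$ nor in-neighbours of $y$.
Hence $|F|+q(y)+r-\ell-1\le h$.

(c) The vertex $t$ is not far from any of the $r-\beta(t)$ consecutive vertices of $H$ that end in its root.
\end{proof}

By (a), the vertex $y$ of level $\beta$ on a leg with $\ell$ vertices satisfies
\begin{equation}\label{eq:gleg}
g(y)\ge r-1+(\ell-\beta-1)_+ .
\end{equation}
If the first vertex of the leg has $q$ in-neighbours on $H$, summing these bounds shows that the leg has total cost at least
\begin{equation}\label{eq:leg}
\ell(r+h-3)+\binom{\ell+1}2-(q-1).
\end{equation}
A vertex of level at least $2$ has cost at least $r+h-1$. For level $1$ we use the minimality of $H$.

\begin{lem}\label{lem:level1}
Every vertex $y$ of level $1$ has $c(y)\ge r+\max\{h,r\}-3$.
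\end{lem}

\begin{proof}
Write $q=q(y)$. Let $K$ be the cluster of $y$, and let $t$ be a top of $K$.
The vertices of the tail of $t$ reach $t$ within $r-2$ steps. So they lie outside $K$ and are non-neighbours of $y$.

\smallskip\noindent\textbf{Case 1.} \emph{The vertex $y$ has an out-neighbour on $H$.}
Label $H$ as $u_0u_1\dots u_{h-1}$ so that $y\to u_0$, the root of $t$ is $u_i$, and $u_1,\dots,u_i$ are non-neighbours of $y$.
Together with the tail of $t$, these give $i+\beta(t)\ge r-1$ non-neighbours.

If $u_k\to y$ with $k\le h-3$, then the cycle $yu_0\dots u_k$ is shorter than $H$, so it lies in $K$.
Hence $k<i$ and $i-k+\beta(t)\ge r$.
There are at most $i+\beta(t)-r+1$ such indices $k$.
If $q'\le2$ of the vertices $u_{h-2},u_{h-1}$ are in-neighbours of $y$, we get
\[
c(y)\ge r+h-1-q' .
\]
This suffices when $h\ge r$.

When $h<r$, let $t'$ be far from $u_i$.
Its tail has at least $\mu+1$ vertices and is disjoint from the tail of $t$.
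Since $d(u_i,y)\le h-q+1$, we have $d(y,t')\ge\mu+q-1$.
So this tail contains at least $\min\{\mu+1,\mu+q-2\}\ge\mu+q'-2$ further non-neighbours of $y$, and $c(y)\ge2r-3$.

\smallskip
In the other two cases $y$ has no out-neighbour on $H$. Then $c(y)=2h-q+g_0$, where $g_0$ counts the non-neighbours of $y$ outside $H$.

\smallskip\noindent\textbf{Case 2.} \emph{There is no such out-neighbour, and $h\ge r$.}
Let $P$ be a shortest path from $y$ to $H$, of length $\alpha\ge2$, and label $H$ as $u_0\dots u_{h-1}$ so that $P$ ends in $u_0$.
This path shows that $g_0\ge\alpha-2$. If $q\le\alpha+1$, then $c(y)\ge2h-3\ge r+h-3$.

Otherwise there are at least $q-\alpha-1\ge1$ in-neighbours $u_k$ of $y$ with $k\le h-\alpha-2$.
Each of them closes, with $P$, a cycle shorter than $H$. So $P$ and these in-neighbours lie in $K$.
Lemma~\ref{lem:leg}(c) gives $q-\alpha-1\le\beta(t)-\mu$.
The tail of $t$ is disjoint from $P$, so $g_0\ge\alpha-2+\beta(t)$. Hence $c(y)\ge2h-3+\mu=r+h-3$.

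\smallskip\noindent\textbf{Case 3.} \emph{There is no such out-neighbour, and $h<r$.}
By Lemma~\ref{lem:leg}(c) no target lies on $H$, so the classes partition $H$.
There are at least two, since a class does not contain the root of its leg.
Consider a class $F$ whose leg has $\ell\ge|F|+\mu\ge2$ vertices and ends in $t'$.
The $\ell-2$ vertices of level at least $3$ on this leg are non-neighbours of $y$.
If every vertex of $F$ has an arc to $y$, then $d(y,t')\ge r-1$, and the vertex of level $2$ is a non-neighbour too.
So $F$ and its leg contribute at least $\ell-1\ge|F|+\mu-1$ to $(h-q)+g_0$.
Summing over the classes gives $c(y)\ge2h+2(\mu-1)=2r-2$.
\end{proof}

\subsection{The case of a short cycle}

\begin{prop}\label{prop:short}
If $h\le r$, then $n\ge2r$ and $\overline m\ge\Phi(n)$. If $\overline m=\Phi(n)$, then $D\cong D_{n,r,s}$ for some $s$.
\end{prop}

\begin{proof}
As in Case~3 above, the classes $F_1,\dots,F_k$ partition $H$, and $k\ge2$.
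Let their legs have $\ell_1\ge\dots\ge\ell_k$ vertices, and let $q_i$ be the value of $q$ at the first vertex of leg $i$.
By Lemma~\ref{lem:leg}(b),
\begin{equation}\label{eq:ell}
\ell_i-\mu\ge|F_i|+q_i-1 .
\end{equation}
In particular $n\ge h+\sum_i\ell_i\ge2h+2\mu=2r$.

Call a vertex \emph{spare} if it is not on $H$ or on the first two legs.
The tail $Q$ in Lemma~\ref{lem:leg}(a) has at most $\ell_1$ vertices, and at most $\ell_2$ if $y$ is on the first leg.
So a vertex $y$ of level $\beta$ satisfies
\begin{align*}
g(y)&\ge r-1+(\ell_i-\beta-1)_++|\{x\text{ spare}:\beta(x)\ge\beta+2\}| &&\text{if $y$ is on leg $i\in\{1,2\}$},\\
g(y)&\ge r-1+(\ell_2-\beta-1)_+ &&\text{if $y$ is spare}.
\end{align*}
Pass one unit of cost from each vertex $y$ of the first two legs to each spare vertex of level at least $\beta(y)+2$.
These two legs still have the cost~\eqref{eq:leg}.
Define the \emph{surplus} of a vertex outside $H$ as its new cost minus $2r-3$.

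By~\eqref{eq:leg} and~\eqref{eq:ell}, the total surplus of leg $i\in\{1,2\}$ is at least
\begin{equation}\label{eq:legsur}
\binom{\ell_i-\mu+1}2-\binom\mu2-(q_i-1)\ge\binom{|F_i|+1}2-\binom\mu2 .
\end{equation}
Equality here requires $\ell_i=|F_i|+\mu$ and $q_i=1$.

A spare vertex of level $1$ has nonnegative surplus by Lemma~\ref{lem:level1}.
A spare vertex of level $\beta\ge2$ has new cost at least
\[
r+h-1+(\ell_2-\beta-1)_++\min\{\beta-2,\ell_2\}+\min\{\beta-2,\ell_1\}.
\]
Its surplus is therefore at least $\ell_2-\mu-1\ge0$, and is larger than this if $\beta\ge3$ or $\beta\ge\ell_2$.
For $i\ge3$, leg $i$ has at least $|F_i|-1$ such vertices, and $\ell_2-\mu-1\ge|F_i|-1$.
So its surplus is at least $(|F_i|-1)^2\ge\binom{|F_i|}2$.

Let $\Sigma$ be the total surplus of the spare vertices. Since
\[
h(h-2)-(2r-3)h+(r-2)(r+1)=2\binom\mu2-2,
\]
inequalities~\eqref{eq:count} and~\eqref{eq:legsur} yield
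\[
\overline m-\Phi(n)\ge\bigl(|F_1|+|F_2|-2\bigr)+\Bigl(\Sigma-\sum_{i\ge3}\binom{|F_i|}2\Bigr)\ge0 .
\]

Suppose that $\overline m=\Phi(n)$. Then $|F_1|=|F_2|=1$ and $\ell_1=\ell_2=\mu+1$.
By~\eqref{eq:ell}, we get $|F_i|=q_i=1$ and $\ell_i=\mu+1$ for all $i$. So $k=h$ and $\Sigma=0$.
The last vertex of a third leg would have positive surplus: for $\ell_2\ge2$ this was shown above, and for $\ell_2=1$ its cost is at least $r+h-2=2r-2$.
Hence $h=2$ and $\ell_1=\ell_2=r-1$.
Moreover, every spare vertex has level at most $2$ and cost $2r-3$, and~\eqref{eq:gleg} is an equality on both legs.

Write $H=\{v_1,w_1\}$, with legs $v_2\dots v_r$ rooted in $v_1$ and $w_2\dots w_r$ rooted in $w_1$.
Then $w_r$ is far from $v_1$, and $v_r$ is far from $w_1$.
Let $i\ge2$ and suppose that $w_r$ is far from $v_{i-1}$. Then
\[
J=\{w_3,\dots,w_r\}\cup\{v_{i+2},\dots,v_r\}
\]
consists of non-neighbours of $v_i$. By equality in~\eqref{eq:gleg}, $v_i$ has exactly one further non-neighbour $z$.
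Every vertex outside $J$ has an in-neighbour outside $J$, namely its parent or its predecessor on $H$. So $d(v_i,z)=2$.
As $d(v_i,w_j)\le d(v_i,w_2)+j-2$ for $j\ge3$, a vertex can be far from $v_i$ only if it is $w_r$ and $z=w_2$.
By induction and symmetry, this determines the out-neighbours of $v_i$ and $w_i$ for all $i\ge2$.

In particular, each spare vertex $y$ receives arcs from $v_2$ and $w_2$.
So $v_3,\dots,v_r$ and $w_3,\dots,w_r$ are non-neighbours of $y$.
As $c(y)=2r-3$, there is at most one further non-neighbour. The same argument shows that there is one, and that it is $v_2$ or $w_2$.
Then $q(y)=2$, so $y$ is a copy of $w_1$ or $v_1$. Thus $D\cong D_{n,r,s}$ for some $s$.
\end{proof}

\subsection{The case of a long cycle}

For integers $a\ge1$ and $x$, let $\varphi_a(x)=x_0(a-x_0)$, where $x_0$ is the remainder of $x$ modulo $a$.
This function is subadditive: $\varphi_a(x)+\varphi_a(y)-\varphi_a(x+y)$ equals $2x_0y_0$ or $2(a-x_0)(a-y_0)$.
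Put $b=n-r$ and $N=2r-n=n-2b$.

\begin{prop}\label{prop:long}
If $h>r$, then $\nu=n-h$ satisfies $0\le\nu\le b-1$ and
\[
2|A|\le(b+1)n-\nu(N-2)-\varphi_{b-\nu}(N).
\]
\end{prop}

\begin{proof}
Let $a=h-r=b-\nu\ge1$. Call a class $F$ \emph{big} if $|F|=a+\lambda$ with $\lambda\ge1$.
By Lemma~\ref{lem:leg}(b), its leg has $\ell\ge\lambda+q-1$ vertices, with $q$ as in~\eqref{eq:leg}.
So this leg has cost at least $\ell(r+h-3)+\binom{\lambda+1}2$.
The sum $\Lambda$ of the numbers $\lambda$ over all big classes is at most $\nu$.
Every other vertex outside $H$ has cost at least $r+h-3$, by Lemma~\ref{lem:level1} and the remark before it.

Call a block \emph{small} if it is not in a big class. A small block $B$ has $|B|\le a$; if its target lies on $H$, this is Lemma~\ref{lem:leg}(c).
For small blocks and big classes respectively, we have
\[
2\binom{|B|}2=(a-1)|B|-\varphi_a(|B|),\qquad
2\binom{|F|}2-2\binom{\lambda+1}2=(a-1)(|F|+\lambda).
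\]
Also $n(n-1)-h(h-2)-\nu(r+h-3)=n+\nu(b+1)$. Hence~\eqref{eq:count} gives
\begin{align*}
2|A|&\le2n+2\nu(b+1)+(a-1)(h+\Lambda)-\sum_{B\text{ small}}\varphi_a(|B|)\\
&=(b+1)n-\nu(N-2)-\Bigl((\nu-\Lambda)\varphi_a(-1)+\sum_{B\text{ small}}\varphi_a(|B|)\Bigr).
\end{align*}
The orders of the small blocks add up to $h-\Lambda$ modulo $a$.
By subadditivity, the last bracket is at least $\varphi_a(h-\nu)$, and $h-\nu=N+2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:A}]
First let $n\ge2r$. By Propositions~\ref{prop:thick} and~\ref{prop:short}, we may assume that~\eqref{eq:thin} holds and $h>r$.
Since $N\le0$ and $\nu\le b-1$, Proposition~\ref{prop:long} gives $|A|\le n+b^2-1$.
As $b\ge3$, this is less than $n+b^2+b-2=(n-r+1)^2+r-3$.

Now let $n<2r$, so that $N\ge1$. The same two propositions show that~\eqref{eq:thin} holds and $h>r$.
We have $N\equiv\varepsilon\pmod b$ and $b-N=2n-3r$.
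By Proposition~\ref{prop:long}, the upper bound follows from
\begin{equation}\label{eq:opt}
\nu(N-2)+\varphi_{b-\nu}(N)\ge\varphi_b(N)-2(b-N)_+\qquad(0\le\nu\le b-1).
\end{equation}

Suppose that $N\le b$. The right side of~\eqref{eq:opt} is $(N-2)(b-N)$.
If $\nu\le b-N$, the left side equals $N(b-N)-2\nu$, which is at least as large.
If $\nu>b-N$, then $N\ge2$ and the term $\nu(N-2)$ suffices.

Suppose that $N>b$, and write $N=\kappa b+\varepsilon$ with $\kappa\ge1$. We may assume that $\nu\ge1$.
Since $N\equiv\varepsilon+\kappa\nu\pmod{b-\nu}$, we have
\[
\varphi_{b-\nu}(N)\ge\varepsilon(b-\nu-\varepsilon-\kappa\nu)=\varphi_b(N)-\nu(\kappa+1)\varepsilon ,
\]
the inequality being trivial when its right side is not positive.
This proves~\eqref{eq:opt} if $N-2\ge(\kappa+1)\varepsilon$, that is, if $\kappa(b-\varepsilon)\ge2$.
Otherwise $N=2b-1$ and $b\ge2$, so $\nu(N-2)\ge b-1=\varphi_b(N)$.

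It remains to attain the bound for $n<2r$.
Divide a directed cycle of length $n$ into $\lfloor n/b\rfloor\ge2$ consecutive segments of order $b$, followed by one of order $\varepsilon$ if $\varepsilon>0$.
Add all backward arcs within each segment. The number of arcs is then
\[
n+\Bigl\lfloor\frac nb\Bigr\rfloor\binom b2+\binom\varepsilon2=\tfrac12\bigl((b+1)n-\varepsilon(b-\varepsilon)\bigr).
\]
If $2n>3r$, the segments have orders $b,b,\varepsilon$, and $r=b+\varepsilon$.
In that case, for each $\varepsilon\le i<b$, also add an arc from the $i$th vertex of the first segment to the first vertex of the second. These are $b-\varepsilon=2n-3r$ new arcs.

In both cases, every vertex has distance at least $r$ to the last vertex of the preceding segment.
The last vertex of the first segment has depth $n-b=r$. So the outradius is $r$.
\end{proof}

\section{Conclusion}

For $r\ge3$ and $n\ge2r$, a biconnected digraph of order $n$ and outradius $r$ minimizes the total distance if and only if it maximizes the size.
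The correspondence observed in~\cite{C19} for large order, which fails for graphs at $Q_3$, is thus exact for digraphs in this range.
Reversing all arcs gives the same results for the inradius. Table~\ref{tab} compares the ranges.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
given order and outradius & range in \cite{C19,C21,C22} & range here\\
\hline
minimum total distance & $n$ large in terms of $r$ & $n\ge2r$ (Theorem~\ref{thr:W})\\
maximum size, biconnected & $r=3$, or $n$ large in terms of $r$ & all $n$ (Theorem~\ref{thr:A})\\
\hline
\end{tabular}
\caption{Orders for which the exact extremal value is determined}\label{tab}
\end{table}

For $n<2r$, the inequality in Theorem~\ref{thr:W} remains valid but is not always sharp, and we have not classified the digraphs of maximum size.

\begin{prob}
For $r<n<2r$, find the minimum total distance of a digraph of order $n$ and outradius $r$, and describe all biconnected digraphs of maximum size.
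\end{prob}

It would also be interesting to see whether clusters help with the bipartite version of Dankelmann's question~\cite[Problem~3]{D15}, for which partial results are in~\cite{C22}.

\end{document}
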